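\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lemma}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{\indent\sc Definition}
\newtheorem{rem}[thm]{\indent\sc Remark}
\newtheorem{ex}[thm]{\indent\sc Example}
\newtheorem{con}[thm]{\indent\sc Construction}

\def\phi{\varphi}
\def\B{\mathcal B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[White's conjecture for almost all matroids]
{White's quadratic conjecture for almost all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White conjectured that the toric ideal of every matroid is generated by
quadrics. We prove this for matroids of rank $r$ whose simplification has
girth at least $r-2$, and we deduce that the conjecture holds for a
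proportion of the matroids on $n$ elements that tends to $1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a matroid of rank $r$ on a finite set $E$. Its toric ideal
$I_M$, over any field, is the kernel of the homomorphism of polynomial rings
$y_B\mapsto t\prod_{e\in B}x_e$, where $B$ runs through the bases of $M$.
When $M$ is represented by a point of a Grassmannian, $I_M$ describes the
closure of the torus orbit of this point. In 1980 White \cite{Wh80} made
three conjectures on the generators of $I_M$. Larson \cite{Lar26} recently
disproved the two that concern symmetric exchanges. The remaining one, the
{\sl quadratic conjecture}, asserts that $I_M$ is generated in degree two.

The quadratic conjecture was proved for graphic matroids by Blasiak
\cite{Bl08}, in rank three by Kashiwabara \cite{Ka10}, and for strongly base
orderable matroids by Laso\'n and Micha{\l}ek \cite{LM14}. Bonin \cite{Bo13}
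treated sparse paving matroids. Yu and Yuen \cite{YY25}, building on
\cite{HMW25}, treated all paving matroids, that is, the matroids of girth at
least $r$. Ercan \cite{Er26} added several classes, among them regular
matroids, split matroids and matroids of rank at most five. For their
classes these authors also obtain generation by symmetric exchanges.

Paving matroids are of particular interest because almost all matroids are
conjectured to be paving \cite{MNWW11}. Here ``almost all'' refers to a
proportion of the matroids on $\{1,\ldots,n\}$ that tends to $1$. To our
knowledge that conjecture is open. Pendavingh and van der Pol showed that
the numbers of matroids and of sparse paving matroids have asymptotically
equal logarithms \cite{PP15}, and that almost all matroids have girth
$\Omega(\log n)$ \cite{PP18}. These results do not give White's conjecture
even for a positive proportion of matroids.

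In this paper we prove unconditionally that {\sl the toric ideal of almost
every matroid is generated by quadrics} (Theorem \ref{thm:main}). We first
prove the quadratic conjecture for all matroids whose simplification has
girth at least $r-2$ (Theorem \ref{thm:girth}), and then show that almost
all matroids belong to this class. We do not settle the conjecture for every
matroid, and we make no claim about symmetric exchanges.

\medskip

{\bf Outline of the paper.}
Section \ref{sec:short} concerns arbitrary matroids. We study partitions of
a set into bases and one independent set that spans a hyperplane, and we ask
when this hyperplane can be chosen to contain neither of two given sets. For
two points this is a version of the common basis problem of Laso\'n
\cite{La21}, studied further in \cite{Er26}. The obstruction is described in
Theorem \ref{thm:sep}.

In Section \ref{sec:white} we apply this to $I_M$. Under the girth
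hypothesis, a relation that does not follow from quadrics leads to two lines
in a minor of rank five, and we show that this configuration cannot occur.

Section \ref{sec:count} contains the enumeration. We replace a connected
family of non-bases by circuit-hyperplanes in many different ways, each of
which nearly determines the original matroid. The use of stable sets of the
Johnson graph and of short lists of flats to encode matroids goes back to
Bansal, Pendavingh and van der Pol \cite{BPP15}, \cite{PP15}, and we use
the stable sets of Graham and Sloane \cite{GS80}.

\medskip
\section{Partitions with one short part}\label{sec:short}

\subsection{Sparse sets}
Our terminology follows \cite{Ox}. We write $A+e$ and $A-e$ for adding and
removing an element. Sets $X,Y$ are {\sl skew} if
$\rk(X\cup Y)=\rk X+\rk Y$. We recall the matroid union theorem
\cite[Ch.~42]{Sch}. For matroids $N_1,\ldots,N_m$ on one ground set, the
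unions $I_1\cup\cdots\cup I_m$ with $I_i$ independent in $N_i$ are the
independent sets of a matroid, in which $Z$ has rank
\begin{equation}\label{eq:union}
\textstyle\min_{A\subseteq Z}\big(|Z\setminus A|+\sum_i\rk_{N_i}A\big).
\end{equation}

\begin{lemma}\label{le:release}
Let $N_1,\ldots,N_m$ be matroids on $Z$ such that $|Z|=\sum_i\rk N_i-1$ and
$|A|<\sum_i\rk_{N_i}A$ for all nonempty $A\subseteq Z$. Let
$Z=I_1\sqcup\cdots\sqcup I_m$ with $I_i$ independent in $N_i$, and let
$\emptyset\neq W\subseteq I_1$. Then there are a partition
$Z=H\sqcup B_2\sqcup\cdots\sqcup B_m$ and an element $e\in W\setminus H$
such that each $B_i$ is a basis of $N_i$ and $H+e$ is a basis of $N_1$
containing $W$.
\end{lemma}
\begin{proof}
Consider the union of $N_1/W,N_2,\ldots,N_m$, where the elements of $W$ are
kept as loops of $N_1/W$. The set $Z\setminus W$ is independent in it.
Suppose that it spans, and let $A$ attain the minimum in \eqref{eq:union}.
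Then $W\subseteq A$, since otherwise $A\setminus W$ would give a smaller
value for $Z\setminus W$. The equality of the two ranks now reads
$|A|=\sum_i\rk_{N_i}A$, which is excluded. Hence $(Z\setminus W)+e$ is
independent for some $e\in W$. By its cardinality it is a disjoint union of
bases $B_1,\ldots,B_m$ of these matroids. Put $H=B_1\cup(W-e)$.
\end{proof}

Fix a matroid $N$ and an integer $m\geq2$, and put
$\sigma(A)=m\rk A-|A|$.

\begin{defi}
A set $Z$ is {\sl sparse} if $\sigma(Z)=1$ and $\sigma(A)\geq1$ for all
nonempty $A\subseteq Z$. A {\sl short part} of $Z$ is an independent set
$H\subseteq Z$ such that $Z\setminus H$ is a disjoint union of $m-1$ bases
of $N|Z$.
\end{defi}

For subsets $X,Y$ of the ground set we put
\[
\phi_{X,Y}(J)=\rk(X\cup J)+\rk(Y\cup J)-\rk(X\cup Y\cup J)-\rk J\;\geq\;0 .
\]

\begin{prop}\label{prop:key}
Let $Z$ be sparse, and let $G\subseteq Z$ satisfy
$\phi_{X,Y}(G)>\phi_{X,Y}(Z)$. Assume that for all nonempty $A\subseteq Z$
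\begin{equation}\label{eq:room}
\sigma(A)>\varepsilon(A):=\rk A+\rk G-\rk(A\cup G)-\rk(A\cap G).
\end{equation}
Then $Z$ has a short part $H$ with
$Z\subseteq\cl(H\cup X)\cap\cl(H\cup Y)$. Condition \eqref{eq:room} holds
whenever $\sigma(G)\leq m-1$.
\end{prop}
\begin{proof}
Let $N_1$ be the restriction of $(N|G)\oplus(N/G)$ to $Z$, which has rank
function $\rk-\varepsilon$, and let $N_i=N|Z$ for $i\geq2$. By
\eqref{eq:room} these matroids satisfy the numerical hypotheses of Lemma
\ref{le:release}. Applying \eqref{eq:union} with $N_2$ replaced by its
truncation, we get a partition of $Z$ in which $I_1$ is a basis of $N_1$.

Write $\phi=\phi_{X,Y}$. Since $\phi(G\cup I_1)=\phi(Z)$, there is a minimal
set $W\subseteq I_1\setminus G$ with $\phi(G\cup W)\leq\phi(Z)$, and it is
nonempty. Let $e\in W$ and $J=G\cup(W-e)$. Let $d_X,d_Y,d\in\{0,1\}$ be the
increases in rank when $e$ is added to $X\cup J$, $Y\cup J$ and
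$X\cup Y\cup J$. By minimality
\[
d_X+d_Y-d-1=\phi(J+e)-\phi(J)<0 .
\]
As $d\leq\min(d_X,d_Y)$, this forces $d_X=d_Y=0$.

Now take $H$ and $e$ from Lemma \ref{le:release}. Then $H$ is a short part
and $\cl H\supseteq G\cup(W-e)$. Thus $e$ lies in $\cl(H\cup X)$ and in
$\cl(H\cup Y)$, and $H+e$ spans $Z$.

For the last assertion, note that
$\sigma(A)+\sigma(G)=\sigma(A\cap G)+\sigma(A\cup G)+m\varepsilon(A)$. This
gives $\sigma(A)\geq m\varepsilon(A)+2-m$, which exceeds $\varepsilon(A)$ if
$\varepsilon(A)\geq1$. If $\varepsilon(A)=0$ there is nothing to prove.
\end{proof}

\subsection{Separated pairs}
In this subsection $Z$ is a sparse set that spans $N$, and $\rho=\rk N$.

\begin{defi}
Two nonempty sets $X,Y$ of non-loops are {\sl separated} by $Z$ if the
closure of every short part of $Z$ contains $X$ or contains $Y$.
\end{defi}

\begin{ex}
Let $m=2$ and let $u_1,u_2,u_3,x$ be a basis of $\mathbb F_2^4$. Put
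$y=u_1+u_2+u_3$, and let $Z$ consist of $y$ and the three pairs
$\{u_i,u_i+x\}$. A short part that spans neither $x$ nor $y$ would be a
transversal of the pairs, and the complementary transversal would not span
$y$ either. This is impossible by parity. So $\{x\}$ and $\{y\}$ are
separated, and the bound in (iii) below is attained. Compare the rank four
counterexamples to Laso\'n's conjecture in \cite[Thm.~14.1]{Er26}.
\end{ex}

\begin{thm}\label{thm:sep}
If $X$ and $Y$ are separated by $Z$, then
\begin{enumerate}[\rm(i)]
\item $X$ and $Y$ are skew;
\item $Z\cap\cl(X\cup Y)\subseteq\cl X\cup\cl Y$;
\item $\rk X+\rk Y\leq\rho-2$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\phi=\phi_{X,Y}$. We have $\phi(Z)=0$, so Proposition \ref{prop:key}
shows that $\phi(G)=0$ for every $G\subseteq Z$ satisfying \eqref{eq:room}.
Taking $G=\emptyset$ gives (i), and taking singletons gives (ii).

For (iii) we use the following count. A sparse set of rank $s$ is not
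covered by two flats whose ranks are positive and have sum at most $s$,
because it would then have at most $ms-2$ elements. Together with (ii) this
shows that $U=\cl(X\cup Y)$ does not have rank $\rho$. Suppose that $U$ is a
hyperplane.

On $Z\setminus U$ we have two equivalence relations, $g'\in\cl(X+g)$ and
$g'\in\cl(Y+g)$. If the first had only one class, then $Z$ would be covered
by $\cl(X+g)$ and $\cl Y$, contrary to the count. The same holds for the
second. Hence some pair $G=\{g,g'\}$ is inequivalent for both relations. It
is independent and $\phi(G)=1$. So \eqref{eq:room} fails for some nonempty
$R\subseteq Z$.

Each element of $Z\cap\cl R$ outside $R$ lowers $\sigma$ by one, so there
are fewer than $\sigma(R)$ such elements. This excludes
$\varepsilon(R)=2$, and it also excludes $|R\cap G|=1$. Therefore $R$ is
sparse, $g,g'\notin\cl R$, and $P=R\cup G$ has rank $\rk R+1$. In particular
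$\sigma(P)=m-1$, so that $\phi(P)=0$. With $X'=X+g$ and $Y'=Y+g$ this says
\[
\phi_{X',Y'}(R)=\rk(R\cup X')+\rk(R\cup Y')-\rho-\rk R=1 .
\]
Since $\rk X'+\rk Y'=\rho+1$, submodularity gives
$\rk(R\cap\cl X')+\rk(R\cap\cl Y')\leq\rk R$. Neither $\cl X'$ nor $\cl Y'$
contains $R$, because $g'\in\cl(R+g)$. By the count some $z\in R$ lies in
neither of them, and $\phi_{X',Y'}(\{z\})=2$. Proposition \ref{prop:key},
applied to $R$, gives a short part $H_0$ of $R$ with
$R\subseteq\cl(H_0\cup X')\cap\cl(H_0\cup Y')$.

By \eqref{eq:union}, $Z\setminus R$ is a disjoint union of $m$ bases of
$N/R$. Let $B$ be the one that contains $g$. Then $H_0\cup B$ is a short
part of $Z$, and it spans $N$ together with either $X$ or $Y$. This
contradicts separation.
\end{proof}

\medskip
\section{Toric ideals of matroids with long circuits}\label{sec:white}

\subsection{Partitions into bases}
Throughout this section $M$ is a matroid of rank $r$ such that
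\begin{equation}\label{eq:girth}
\textit{every circuit has at most $2$ or at least $r-2$ elements.}
\end{equation}
Consider two monomials of degree $k$ whose difference lies in $I_M$. Replace
each element by as many parallel copies as it has occurrences in either
monomial. This preserves the rank and \eqref{eq:girth}, and the monomials
become partitions of the ground set into $k$ bases. Call two partitions
{\sl equivalent} if they are connected by moves that repartition the union
of two bases. We have to show that all partitions are equivalent.

We argue by induction on $k$. So let $k=m+1\geq3$, and let $E$ be a disjoint
union of $k$ bases. Let $\B$ be the set of bases that occur in a partition.
By induction, all partitions containing a given $B\in\B$ are equivalent. We
call their class the {\sl label} of $B$, and we must show that there is only
one label.

Call $Z\subseteq E$ {\sl $m$-independent} if it is a union of $m$
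independent sets, that is, if $\sigma\geq0$ on its subsets. The subsets with
$\sigma=0$ are {\sl tight}. By submodularity they are closed under union and
intersection, and any two of them form a modular pair. We write $T(Z)$ for
the largest one. For $g\notin Z$,
\begin{equation}\label{eq:add}
Z+g\ \textit{is $m$-independent}\iff g\notin\cl T(Z).
\end{equation}
If $T$ is tight, a partition of $Z$ into $m$ independent sets is the same as
a partition of $T$ into bases of $M|T$ together with a partition of
$Z\setminus T$ into $m$ independent sets of $M/T$.

\begin{lemma}\label{le:split}
Let $C$ be a circuit and $F$ a flat with basis $J$. Suppose that
$C\setminus F=X\sqcup Y$, where $X,Y$ are nonempty and skew in $M/F$. Then
$X\cup J$ contains a circuit that meets $J$ and contains at least two
elements of $X$. In particular $\rk(X\cup F)\geq r-3$.
\end{lemma}
\begin{proof}
In $M/F$ each $x\in X$ is spanned by $(X-x)\cup Y$, and hence by $X-x$. So
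$X\cup J$ is dependent. A circuit in it meets $J$ because $X$ is
independent, and it contains two elements of $X$ because
$X\cap F=\emptyset$. Now apply \eqref{eq:girth}.
\end{proof}

\subsection{Bases that differ in one element}
Let $D$ be a set of $r+1$ elements that contains a member of $\B$. Let $C$
be its circuit, and put $Z=E\setminus D$, $T=T(Z)$ and $F=\cl T$. By
\eqref{eq:add} we have $D-g\in\B$ exactly for $g\in C\setminus F$. We give
such an element $g$ the label of $D-g$, and we call $D$ {\sl bad} if more
than one label occurs.

\begin{lemma}\label{le:bad}
Let $D$ be bad. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $F$ has rank $r-4\geq1$ and is a union of $r-4$ parallel classes, each
with exactly $m$ elements in $T$.
\item There are exactly two labels. Their classes $X,Y\subseteq C$ have at
least two elements each, and in $M/F$ they are skew and of rank one.
\item $Z\cap\cl(X\cup Y\cup F)\subseteq\cl(X\cup F)\cup\cl(Y\cup F)$.
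\end{enumerate}
\end{lemma}
\begin{proof}
The set $Z\setminus T$ is sparse and spanning in $N=M/T$. Let $\rho=\rk N$.
Suppose that the closure of a short part avoids $g,g'\in C\setminus F$.
Completing this part by $g$ or by $g'$ gives partitions that contain $D-g$
and $D-g'$ and differ by one move. So any label class $X$ is separated from
its complement $Y$ in $C\setminus F$.

By Theorem \ref{thm:sep}, $X$ and $Y$ are skew in $N$, and their ranks,
which are positive, have sum at most $\rho-2$. By Lemma \ref{le:split} each
rank is at least $\rho-3$. Hence $\rho=4$ and both ranks are one. Since
every label class is skew to its complement, $Y$ is a single class. Lemma
\ref{le:split} also gives $|X|,|Y|\geq2$ and $\rk F\geq1$. By
\eqref{eq:girth} a flat of rank $r-4$ contains no circuit with more than two
elements, which gives (i). Statement (iii) is Theorem \ref{thm:sep}(ii).
\end{proof}

\begin{prop}\label{prop:swap}
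No set $D$ is bad.
\end{prop}
\begin{proof}
Suppose that $D$ is bad, and keep the notation above. A parallel class has
at most $m+1$ elements, so each class in $F$ meets $D$ at most once. Some
class in $F$ misses $D$, since otherwise Lemma \ref{le:split} would give a
circuit in the independent set $D\setminus Y$. Choose $e\in T$ in such a
class and a basis $J\subseteq T$ of $F$ containing $e$.

Points and lines now refer to the matroid $M/(J-e)$ of rank five. By
\eqref{eq:girth}, non-loops that are parallel in it are parallel in $M$. So
$X+e$ and $Y+e$ consist of distinct points on two lines $\ell_X$ and
$\ell_Y$, which meet in $e$.

Put $D^+=D+e$. We call a pair $\{g,h\}\subseteq D^+$ {\sl admissible} if
$D^+-g-h\in\B$, and we write $\lambda(g,h)$ for the label of this basis.
Then $\lambda(i,e)=\lambda_X$ for $i\in X$ and $\lambda(j,e)=\lambda_Y$ for
$j\in Y$, where $\lambda_X\neq\lambda_Y$. Let $P$ be the set of non-coloops
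of $M|D^+$. This matroid has nullity two, so for $g\in P$ the circuit $C_g$
of $D^+-g$ is $P$ with the series class of $g$ removed. Put
$O=P\setminus(C\cup F)$. Then $P\setminus F=X\sqcup Y\sqcup O$, and $C_h=C$
for $h\in O$. The set $P\cap F$ is independent and consists of $e$ and loops
of $M/(J-e)$.

For $g\in P\setminus F$ put $T_g=T(Z-e+g)$ and $F_g=\cl T_g$. The pair
$\{g,h\}$ is admissible exactly for $h\in C_g\setminus F_g$. The flat $F_g$
contains $J-e$, but it does not contain $e$, because $Z+g$ is
$m$-independent. Therefore
\begin{equation}\label{eq:one}
|F_g\cap X|\leq1\quad\textit{and}\quad|F_g\cap Y|\leq1 .
\end{equation}
If $D^+-g$ is bad, then by Lemma \ref{le:bad} the set $T_g$ has just one
parallel class besides those of $J-e$. This is the class of $g$, since
otherwise $T_g\subseteq T-e$. In that case $g$ has $m-1$ parallel copies in
$Z$, and $C_g\setminus F_g$ lies on two lines through $g$, which carry
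different labels and at least two elements each.

\smallskip
(1) {\it For $h\in O$ the set $D^+-h$ is not bad.}
Otherwise two lines through $h$ would each contain two points of $X\cup Y$
different from $h$. Then $h$ lies in the plane of $\ell_X$ and $\ell_Y$ but
on neither line. Its copy in $Z$ contradicts Lemma \ref{le:bad}(iii).

\smallskip
(2) {\it For $i\in X\cup Y$ the set $D^+-i$ is not bad.}
Suppose that it is, with $i\in X$, say. One of the two lines through $i$ is
$\ell_X$, with label $\lambda_X$. The other contains at most one point of
$Y$, so it contains some $h\in O$ with $\lambda(i,h)\neq\lambda_X$. Take
$i'\in X-i$. If $\{i',h\}$ is admissible, then
$\lambda(i',h)=\lambda(i,h)$ by (1), so $D^+-i'$ is bad, and we put $g=i'$.
Otherwise we put $g=h$. In both cases $F_g$ contains $i'$, and hence neither
$e$ nor $i$. Add to $T_g-g$ the $m$ copies of $e$ and the $m-1$ copies of
$i$ that lie in $Z$. The resulting subset of $Z$ has rank $\rk T_g+1$ and at
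least $m\rk T_g+2m-2$ elements, so it is tight. This contradicts
$i\notin F$.

\smallskip
By (2), every admissible pair that meets $X$ has label $\lambda_X$, and
every admissible pair that meets $Y$ has label $\lambda_Y$. By
\eqref{eq:one}, an element of $O$ would form admissible pairs with elements
of both sets, contrary to (1). So $O=\emptyset$. The set $X\cup Y$ is not
contained in one series class, since $P\cap F$ is independent. Hence there
is $i\in X$ such that $C_i$ meets $Y$. As $C_i\setminus F\subseteq X\cup Y$
and $X,Y$ are skew in $M/F$, the circuit $C_i$ contains at least two
elements of $Y$. By \eqref{eq:one} one of them forms an admissible pair with
$i$. Thus $\lambda_X=\lambda_Y$, a contradiction.
\end{proof}

\subsection{The general case}
We use two standard facts \cite[Cor.~39.12a, Thm.~39.13]{Sch}. For a basis
$I$ and a set $I'$ of the same size, join $e\in I\setminus I'$ to
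$g\in I'\setminus I$ when $I-e+g$ is a basis. If $I'$ is a basis, this graph
has a perfect matching. If it has a unique perfect matching, then $I'$ is a
basis.

\begin{thm}\label{thm:girth}
Let $M$ be a matroid of rank $r$ whose simplification has girth at least
$r-2$. Then $I_M$ is generated by quadrics.
\end{thm}
\begin{proof}
Suppose that $B,B'\in\B$ have different labels, with
$\delta=|B\setminus B'|$ minimal. By Proposition \ref{prop:swap} we have
$\delta\geq2$. Put $D=B\cup B'$, $Z=E\setminus D$, $T=T(Z)$ and $F=\cl T$.
Let $L_1=(M|D)^*$, and let $L_2$ be the matroid on $D$ in which $I$ is
independent when $Z\cup I$ is $m$-independent. The common bases of $L_1$ and
$L_2$ are the complements in $D$ of the members of $\B$ contained in $D$,
and we label them accordingly. Put $I=D\setminus B$ and $I'=D\setminus B'$.

Draw an arc $e\to g$ if $I-e+g$ is a basis of $L_1$, and an arc $g\to e$ if
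it is a basis of $L_2$. By the facts above there is a directed cycle in
$I\cup I'$, and a shortest one yields a common basis. By minimality of
$\delta$ the only common bases in $I\cup I'$ are $I$ and $I'$. So the graph
on $I\cup I'$ is a single chordless cycle. Thus we can write $I=\{e_t\}$ and
$I'=\{g_t\}$, with $t$ taken modulo $\delta$, such that on $I\cup I'$ the
matroid $L_1$ is the direct sum of the parallel pairs $\{e_t,g_t\}$, and
$L_2$ is that of the parallel pairs $\{g_{t-1},e_t\}$.

Let $h\in B\cap B'$ be a loop of neither matroid. A shortest cycle through
$h$ in $(I\cup I')+h$ is chordless. If it contains $s$ elements of $I$, it
yields a common basis at distance $s$ from $I$ and $\delta-s+1$ from $I'$.
Hence $s=1$ or $s=\delta$, and this basis is $I-e_t+h$ or $I'-g_t+h$ for
some $t$. It can replace $I$, respectively $I'$, in the preceding paragraph.
It follows that $h$ is parallel to $e_t$ in both matroids, or to $g_t$ in
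both. Let $X_t$ consist of $e_t$ and the elements parallel to it in both
matroids, and define $Y_t$ in the same way from $g_t$. The loops of $L_2$
are the elements of $D\cap F$. So the circuit $C_t$ of $B+e_t$, which is a
cocircuit of $L_1$, satisfies $C_t\setminus F=X_t\cup Y_t$.

Put $T_t=T(Z+e_t)$. By \eqref{eq:add} we have $e_t\in T_t$ and
$X_t\cup Y_{t-1}\subseteq\cl T_t$. The sets $T_t$ are tight in $Z\cup I$,
and any two of them meet in $T$. Hence their ranks $\rho_t\geq1$ in $M/T$
add up to the rank of their union. In particular $X_t$ and $Y_t$ are skew in
$M/T$, and Lemma \ref{le:split} gives $\rk(X_t\cup F)\geq r-3$.

The set $Z_t=(T_t-e_t)\setminus T$ is sparse and spanning in
$(M|\cl T_t)/T$. If it separated $X_t$ from $Y_{t-1}$, Theorem \ref{thm:sep}
would give
\[
\rk(X_t\cup F)\leq\rk T+\rho_t-3\leq r-4,
\]
because $\delta\geq2$. So $Z_t$ has a short part whose closure avoids some
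$x_t\in X_t$ and some $y_{t-1}\in Y_{t-1}$. Combine these partitions of the
$Z_t$ with a partition of $T$ and a partition of $Z\setminus\bigcup_tT_t$
into bases of $M/\bigcup_tT_t$, putting all short parts into the same set.
We obtain a partition of $Z$ into $m-1$ bases of $M$ and a set $H$ such that
$H\cup\{x_t\}_t$ and $H\cup\{y_t\}_t$ are bases. Therefore the common bases
$\{x_t\}_t$ and $\{y_t\}_t$ have the same label. They arise from $I$ and
$I'$ by replacing one element at a time by a parallel one, which preserves
labels. This is a contradiction.
\end{proof}

\begin{rem}
Every matroid of rank at most five satisfies the hypothesis. Since $I_M$ is
unchanged by duality, the theorem also applies when $M^*$ satisfies it.
\end{rem}

\medskip
\section{Almost all matroids}\label{sec:count}

Let $E=\{1,\ldots,n\}$ with $n$ sufficiently large. Call a matroid $M$ on
$E$ {\sl exceptional} if its rank $r$ lies between $n/3$ and $2n/3$, all its
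circuits and cocircuits have at least $100$ elements, and some circuit has
at most $r-3$ elements. We show that exceptional matroids are rare.

\subsection{Clusters of non-bases}
Let $M$ be exceptional. The {\sl vertices} of the Johnson graph are the
$r$-subsets of $E$, and two are adjacent if they share $r-1$ elements. The
{\sl star} of an $(r-1)$-set consists of the vertices containing it, and the
{\sl costar} of an $(r+1)$-set consists of the vertices contained in it. We
call both {\sl cliques}. A clique has more than $n/3$ vertices, and two
cliques share at most two vertices. Each vertex lies in $n$ cliques, and
each edge lies in one star and one costar.

A vertex $X$ is {\sl simple} if it has rank $r-1$. It then contains a unique
circuit $C$ and spans a hyperplane $H$, and its neighbour $X-a+x$ is a
non-basis exactly if $a\notin C$ or $x\in H$.

Join the circuits with at most $r$ elements to the hyperplanes that contain
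them. Fix a component of this bipartite graph that contains a circuit with
at most $r-3$ elements, and call it the {\sl cluster}. Let $K$ be the set of
vertices that contain a circuit of the cluster, or equivalently lie in a
hyperplane of the cluster. Let $K_1$ be the set of simple vertices in $K$.
We have
\begin{equation}\label{eq:kappa}
\textstyle\kappa:=|K|\geq\binom{n-r+3}{3}\geq n^3/162 .
\end{equation}
Duality exchanges circuits with hyperplanes and stars with costars, so below
we argue for stars only.

The simple vertices with a given circuit $C$ correspond to the bases of a
truncation of $M/C$, so they form a connected set. The same holds for a
given hyperplane. An incident circuit and hyperplane have a simple vertex in
common. Hence $K_1$ is connected.

\begin{lemma}\label{le:relax}
Every non-basis adjacent to a vertex of $K$ lies in $K$. For every stable
set $S\subseteq K$ there is a matroid $M_S$ of rank $r$ whose non-bases are
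the members of $S$ and the non-bases of $M$ outside $K$. The matroid $M$ is
determined by $M_S$, one basis of $M$, and any set $A$ with
$K_1\subseteq A\subseteq K$.
\end{lemma}
\begin{proof}
If a set with at most $r+1$ elements contains two circuits, it lies in a
hyperplane, and all its circuits belong to one component. This proves the
first statement.

As circuits of $M_S$ take the members of $S$, the circuits of $M$ outside
the cluster with at most $r$ elements, and the $(r+1)$-sets that contain
none of these. By the observation just made they form an antichain. Circuit
elimination is automatic for two of them whose union has at least $r+2$
elements. If the union is smaller, the observation and the stability of $S$
show that both are circuits of $M$ in one other component, and elimination
in $M$ gives a circuit of that component.

Finally, remove $A$ and the non-bases of $M_S$ from the Johnson graph. What
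remains consists of the bases of $M$ and of vertices of rank at most $r-2$.
The bases of $M$ form one of its connected components.
\end{proof}

Put $\ell=\lceil n^{0.1}\rceil$ and $\theta=3n^{0.4}$. A circuit of the
cluster is {\sl heavy} if it has at most $r-\ell$ elements, and a hyperplane
of the cluster is heavy if it has at least $r+\ell$ elements. A vertex is
heavy if it contains a heavy circuit or lies in a heavy hyperplane.

\begin{lemma}\label{le:heavy}
For given $\kappa$ there are at most $2^{\kappa/n^2}$ possibilities for the
lists of heavy circuits and heavy hyperplanes.
\end{lemma}
\begin{proof}
A flat of corank $i\geq1$ misses at least $99+i$ elements. So for a circuit
$C$ with $r-j$ elements, $M/C$ has at least $\binom{100+j}{j}$ independent
$j$-sets. For $j\geq\ell$ this exceeds $n^4$. These sets give simple
vertices with circuit $C$. Together with the dual statement, this shows that
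the two lists contain at most $2\kappa/n^4$ subsets of $E$.
\end{proof}

\subsection{Exploring a cluster}
A clique is {\sl pinned} if it is the star of a subset of a heavy
hyperplane, or the costar of a superset of a heavy circuit. Otherwise it is
{\sl free}. A {\sl block} is a clique contained in $K$ that has a simple
vertex. Every edge from a vertex of $K_1$ to a non-basis lies in a block.

We enlarge a set $A\subseteq K$ of {\sl known} vertices by the following two
rules and their duals.
\begin{enumerate}
\item[(R1)] If $Z$ lies in a heavy hyperplane $H$ and the star of $Z$ has a
known vertex not contained in $H$, add this star.
\item[(R2)] If a free star has more than $\theta$ known vertices, add it.
\end{enumerate}
In both cases the $(r-1)$-set $Z$ of the star is dependent. Otherwise the
vertex in (R1) would be a basis, and in (R2) the closure of $Z$ would be a
heavy hyperplane. So $A$ stays inside $K$. The rules depend only on the two
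heavy lists.

Assume that $A$ contains the heavy vertices and is closed under the rules.
Call a block {\sl unfinished} if it is not contained in $A$.

\begin{lemma}\label{le:blocks}
\begin{enumerate}[\rm(i)]
\item An unfinished block has fewer than $\ell$ non-simple vertices. There
are at most $8\ell\kappa/n$ unfinished blocks.
\item An unfinished free block has at least $n/4$ unknown simple vertices,
and none of its simple vertices is heavy.
\item An unfinished pinned block has a known vertex and at least $100$
unknown vertices. The unknown ones are simple.
\item A pinned clique through a known vertex that is not heavy is contained
in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an unfinished block that is the star of $Z$. Then $Z$ has rank
$r-2$, and its circuit is not heavy. If $|\cl Z\setminus Z|\geq\ell$, all
hyperplanes containing $Z$ would be heavy, and the star would lie in $A$. So
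the star has fewer than $\ell$ non-simple vertices, and hence more than
$n/4$ simple ones. A simple vertex lies in fewer than $\ell$ unfinished
stars and fewer than $\ell$ unfinished costars. This proves (i). The bound
in (ii) follows from (i) and (R2), and the rest of (ii) from the definition
of a free star.

If $Z$ lies in a heavy hyperplane $H$, then the vertices of the star inside
$H$ are known, and by (R1) all others are unknown. The latter are simple and
correspond to the elements of the cocircuit $E\setminus H$. This proves
(iii), and (iv) is (R1).
\end{proof}

\begin{con}\label{con:run}
Fix $X_0\in K_1$ and an ordering of the cliques. Start with $X_0$ and the
heavy vertices, and close under the rules. While $K_1\not\subseteq A$,
choose a block $Q$ as follows, add it to $A$, and close again.

If some unfinished free block has a known simple vertex, let $Q$ be the
first such block.
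\begin{enumerate}
\item[(a)] If at least $n/8$ unknown simple vertices of $Q$ lie in no other
free block, choose one of them uniformly at random as a {\sl seed}.
\item[(b)] Otherwise choose no seed.
\end{enumerate}
If there is no such block, then there is an unfinished pinned block, because
$K_1$ is connected. Let $Q$ be the first one.
\begin{enumerate}
\item[(c)] If at least $50$ unknown vertices of $Q$ lie in no free block,
choose one of them uniformly at random as a seed.
\item[(d)] Otherwise choose no seed.
\end{enumerate}
For a run of this procedure, let $S$ be the set of seeds, and let $a,b,c,d$
be the numbers of steps of the four kinds.
\end{con}

By Lemma \ref{le:blocks}(iv), all blocks through a seed are finished after
its step. So its neighbours in $K$ are then known, and $S$ is stable. Two
different runs first differ in the choice of a seed from the same clique, so
they give different sets $S$. The probability of a run is at most
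$(8/n)^a\,50^{-c}$.

\begin{lemma}\label{le:steps}
Every run satisfies $b+d\leq\kappa n^{-1.2}+a/25$.
\end{lemma}
\begin{proof}
Let $\beta\leq8\ell\kappa/n$ be the initial number of unfinished blocks. In
a step (b), at least $n/8$ unknown vertices of $Q$ lie in other unfinished
free blocks. Such a block has at most $\theta$ known vertices before the
step, and it meets $Q$ in at most two vertices. Hence
$b\leq8(\theta+2)\beta/n$.

Call a step (d), together with the steps (a) and (b) that directly follow
it, a {\sl round}. Before a round no unfinished free block has a known
simple vertex, and every free block that acquires one is finished during the
round. The step (d) does this to at least $25$ free blocks, and a step (b)
does it to at least $n/16$.

At most $\beta n^{-0.4}$ rounds finish more than $n^{0.4}$ blocks. Any other
round contains no step (b). In such a round, a free block that is unfinished
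at the start has at most $2n^{0.4}+\ell\leq\theta$ known vertices until it
is itself added. So it can only be finished by a step (a), and the round
contains at least $25$ of these. Thus $d\leq\beta n^{-0.4}+a/25$, and the
assertion follows for large $n$.
\end{proof}

\subsection{Reconstruction and counting}
The seeds allow us to recover most of the chosen blocks from $M_S$.

\begin{prop}\label{prop:decode}
Consider a run of Construction {\rm\ref{con:run}}. Given $X_0$ and the heavy
lists, a set $A$ with $K_1\subseteq A\subseteq K$ is determined by either of
the following:
\begin{enumerate}[\rm(i)]
\item a suitable subset of $\{1,\ldots,\kappa\}\times E$ of size at most
$a+b+c+d$;
\item the matroid $M_S$, a suitable subset of $\{1,\ldots,\kappa\}\times E$
of size at most $b+d$, and a suitable string of $a$ bits.
\end{enumerate}
\end{prop}
\begin{proof}
We build a list of distinct vertices, starting with $X_0$ and the heavy
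vertices. We apply the rules and the operations below in a fixed order of
priority, until none applies. A pair $(j,x)$ of the given subset takes
effect once the $j$-th vertex $X$ has been listed. It adds the star of $X-x$
if $x\in X$, and the costar of $X+x$ otherwise. To have a block $Q$ added,
we include the appropriate pair for the first vertex of $Q$ that gets
listed. Every block chosen in the run contains a previously known vertex. So
by induction along the run, doing this for all chosen blocks proves (i).

For (ii) we use pairs only for the steps (b) and (d), and we add two
operations. First, a non-basis of $M_S$ adjacent to a listed vertex is
listed. By Lemma \ref{le:relax} it is a seed. Second, suppose that a listed
non-basis $s$ of $M_S$ has a listed neighbour $v$ such that both cliques
through $s$ and $v$ are free. One of them is a block. So $s$ is the seed of
a step (a), and this block is the block of that step. We read one bit that
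says whether it is the star or the costar, and we add it. This is done at
most once for each $s$.

The list stays inside $K$, and we check inductively that it contains every
chosen block $Q$. In a step (c), the seed is adjacent to a previously known
vertex of $Q$. So it gets listed, and (R1) adds $Q$. In a step (a), the seed
$s$ is adjacent to a previously known simple vertex $v\in Q$, which is not
heavy. The other clique through $s$ and $v$ is free by Lemma
\ref{le:blocks}(iv), since $s$ was unknown. So the two operations add $Q$.
\end{proof}

\begin{prop}\label{prop:rare}
For large $n$, the proportion of exceptional matroids among all matroids on
$E$ is at most $2^{-n}$.
\end{prop}
\begin{proof}
Each exceptional matroid $M$ distributes a total weight of $1$ among its
matroids $M_S$. It suffices to show that each matroid $M'$ on $E$ receives
weight at most $2^{-n}$. Fix $M'$ and $\kappa$. There are at most
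$2^{2n+\kappa/n^2}$ choices for $X_0$, a basis and the heavy lists. For
$p\geq\kappa n^{-1.2}$, the set $\{1,\ldots,\kappa\}\times E$ has at most
$n^{3p}$ subsets of size at most $p$.

Suppose first that some run for $M$ has $a+c\leq\kappa n^{-1.1}$. By Lemma
\ref{le:steps} it has at most $2\kappa n^{-1.1}$ steps. Vertices whose
elements have the same sum modulo $n$ are not adjacent \cite{GS80}, so $K$
contains a stable set of size at least $\kappa/n$. Let $M$ distribute its
weight equally among the $M_S$ for the subsets $S$ of this set. By Lemma
\ref{le:relax} and Proposition \ref{prop:decode}(i), the weight that $M'$
receives from such matroids is at most
\[
2^{2n+\kappa/n^2}\cdot n^{6\kappa n^{-1.1}}\cdot2^{-\kappa/n}.
\]

Otherwise every run has $a+c>\kappa n^{-1.1}$. Let $M$ give to $M_S$ the
probability of the run with seed set $S$. We use Lemmas \ref{le:relax} and
\ref{le:steps} and Proposition \ref{prop:decode}(ii). For given $a$ and $c$,
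the weight that $M'$ receives is at most
\[
2^{2n+\kappa/n^2}\cdot n^{3\kappa n^{-1.2}+3a/25}\cdot2^a\,(8/n)^a\,50^{-c}
\;\leq\;
2^{2n+\kappa/n^2}\cdot n^{3\kappa n^{-1.2}}\cdot2^{-\kappa n^{-1.1}},
\]
since $16n^{-22/25}\leq1/2$.

By \eqref{eq:kappa} both bounds are at most $2^{-n^{1.8}}$ for large $n$.
Each of $\kappa,a,c$ takes at most $2^n$ values, and the claim follows.
\end{proof}

\begin{thm}\label{thm:main}
The proportion of matroids on $\{1,\ldots,n\}$ whose toric ideal is
generated by quadrics tends to $1$ as $n\to\infty$.
\end{thm}
\begin{proof}
Almost all matroids on $n$ elements have rank $n/2+O(\sqrt n)$ by
\cite{PP15} and girth $\Omega(\log n)$ by \cite{PP18}. Duality is a
bijection, so the same bound holds for the girth of the dual. By Proposition
\ref{prop:rare}, almost all matroids therefore have girth at least $r-2$,
where $r$ is the rank. Now apply Theorem \ref{thm:girth}.
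\end{proof}

\end{document}
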